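\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\half}{\frac12}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\capa}{cap}
\numberwithin{equation}{section}

\title{On the magnetic Dirichlet to Neumann operator outside an arbitrary smooth
obstacle -- strong field limit to all orders, diamagnetism and weak field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet to Neumann operator outside a smooth planar obstacle, for a
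constant magnetic field $2b$ and an Aharonov--Bohm flux $2\pi\nu$. First, we find its
limit as $b\to0$ and the first correction, which has rank one. Secondly, we show that
the ground state energy is increasing for large $b$, and that it depends on $\nu$ at a
polynomial order in $1/b$ only if the obstacle is a disk. Finally, as $b\to+\infty$, we
determine the low-lying eigenvalues to all orders, uniformly in $\nu$ and with no
assumption on the curvature. Up to an optimal error $\OO(b^{-1})$, they are given by an
explicit Schr\"odinger operator on the boundary. We deduce a complete expansion of the
ground state energy for every analytic obstacle, with explicit oscillating coefficients
in the case of the disk.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the magnetic Dirichlet to Neumann operator (D-to-N map) of a planar
exterior domain with constant magnetic field. For the exterior of the disk, Helffer and
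Nicoleau \cite{HN} used special functions to obtain the weak field limit, the
monotonicity of the ground state energy, and two terms of its strong field expansion.
We treat the same three questions for a general obstacle. Our main result is
Theorem~\ref{main}.

Let $\K\subset\R^2$ be the compact set bounded by a $C^\infty$ Jordan curve, with $0$ in
its interior, and let $\Omega=\R^2\setminus\K$. We denote by $s$ the counterclockwise
arc length on $\pO$ and by $\kappa$ the curvature, so that $\kappa=1$ for the unit disk.
We put $\kappa_0=\min\kappa$. With $D=-i\nabla$, $r=|x|$, $b>0$ and $\nu\in\R$, let
\[
A=A_{b,\nu}=\Big(b+\frac{\nu}{r^2}\Big)(-x_2,x_1),\qquad H_A=(D-A)^2,\qquad
Q(u)=\|(D-A)u\|^2_{L^2(\Omega)} .
\]
The D-to-N map is the self-adjoint operator on $L^2(\pO)$ defined by the form
\[
\la\check\Lambda(b,\nu)f,f\ra=\min\{Q(u):\ u\in L^2(\Omega),\ u_{|\pO}=f\},
\qquad f\in H^{1/2}(\pO),
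\]
see \cite[Section 2]{HN}. The minimizer solves $H_Au=0$ and is called the harmonic
extension of $f$. The spectrum consists of eigenvalues
$\lambda_1(b,\nu)\le\lambda_2(b,\nu)\le\cdots$, which are $1$-periodic in $\nu$. The
ground state energy is $\check\lambda^{DN}=\lambda_1$.

\medskip
We begin with weak fields. Let $\nu\in(-\half,\half]$. We define $\check\Lambda(0,\nu)$
by means of the bounded solution $u_f$ of $H_{A_{0,\nu}}u=0$ with trace $f$. Let $P_\nu$
be the rank one operator given by
\[
\la P_\nu f,f\ra=\Big|\lim_{r\to\infty}\frac{r^{|\nu|}}{2\pi}
\int_0^{2\pi}u_f(r,\vartheta)\,d\vartheta\Big|^2 .
\]
Put $\delta_0(b)=b|\log b|$, $\delta_{1/2}(b)=b$, and $\delta_\nu(b)=b^{1-|\nu|}$ for
$0<|\nu|<\half$.

\begin{thm}\label{weak}
For fixed $\nu\in(-\half,\half]$ and $b\to0^+$, we have in the operator norm of
$L^2(\pO)$
\begin{align*}
\check\Lambda(b,0)-\check\Lambda(0,0)&=
\frac{4\pi}{\log\big(4/(b\,\capa(\K)^2)\big)-\gamma}\,P_0+\OO(b|\log b|),\\
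\check\Lambda(b,\nu)-\check\Lambda(0,\nu)&=2\pi C_\nu\,b^{|\nu|}P_\nu
+\OO\big(b^{2|\nu|}+\delta_\nu(b)\big)\qquad(\nu\ne0).
\end{align*}
Here $\capa$ is the logarithmic capacity, $\gamma$ is Euler's constant, and
\[
C_\nu=\frac{2\Gamma(1-|\nu|)}{\Gamma(|\nu|)}
\Big(\frac{\Gamma(\half+\nu)}{\sqrt\pi}\Big)^{\operatorname{sgn}\nu}>0 .
\]
\end{thm}

For the disk, the bounds $\OO(1/|\log b|)$ and $\OO(b^{|\nu|})$ are
\cite[Theorem 1.1]{HN}. The case of other domains is left open in \cite[Section 6]{HN}.
Our $C_\nu$ is the constant of \cite[Remark 1.3]{HN} when $\nu>0$, and has an additional
factor $\cos\pi\nu$ when $\nu<0$. Without magnetic field, the analogous low energy limit
is studied in \cite{CD,GC}.

\medskip
The second result deals with strong diamagnetism and with the role of the flux.

\begin{thm}\label{dia}
There is $b_0=b_0(\K)$ such that $b\mapsto\check\lambda^{DN}(b,\nu)$ is increasing on
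$[b_0,+\infty)$ for every $\nu$. If $\K$ is not a disk, then as $b\to+\infty$
\[
\sup_{\nu,\nu'}|\check\lambda^{DN}(b,\nu)-\check\lambda^{DN}(b,\nu')|=\OO(b^{-\infty}).
\]
\end{thm}

For disks the monotonicity holds on $(0,+\infty)$ by \cite[Theorem 1.4]{HN}. For the
other obstacles we adapt the argument of Fournais and Helffer \cite{FH2} for the Neumann
problem.

\medskip
We now come to strong fields. Let $-\alpha$, with $\alpha=0.76495\ldots$, be the negative
zero of the parabolic cylinder function $D_{1/2}$. For the unit disk,
\cite[Theorem 1.5]{HN} states that
\[
\check\lambda^{DN}(b,\nu)=\alpha b^{1/2}+\frac{\alpha^2+2}6+\OO_\nu(b^{-1/2}).
\]
Helffer, Kachmar and Nicoleau \cite{HKN2} then obtained the oscillating third term for
the disk, with remainder $\OO(b^{-1})$ and with constants defined through the resolvent
of a model operator. For a general obstacle, two terms are known with remainder
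$\OO(b^{-1/6})$, see \cite{HKN1} and \cite[Theorem 6.3]{HN}. For bounded domains,
\cite{HKN1} also gives the gap, of order $b^{-1/4}$, when the curvature has a unique
non-degenerate maximum.

We use throughout the notation
\begin{gather*}
h=(2b)^{-1/2},\qquad a=\frac\alpha{\sqrt2},\qquad \beta=\frac{2a^2-1}6,\\
c_1=\frac{1+a^2}3=\beta+\half,\qquad c_2=-\frac{a(5+2a^2)}{36},\qquad
c_3=-\frac{1+4a^2}6 ,
\end{gather*}
so that $a/h=\alpha b^{1/2}$. On $L^2(\pO)$ we introduce
\[
Y=-i\partial_s-\theta,\qquad \theta=\frac{2\pi\eta}{|\pO|},\qquad
\eta=\frac{|\K|}{\pi}\,b+\frac{\alpha|\pO|}{2\pi}\,b^{1/2}+\nu+\beta,
\]
and the Schr\"odinger operator
\begin{equation}\label{eff}
\LL=h\,(a+c_3\kappa_0h)\,Y^2+c_1\kappa(s)+c_2h\,\kappa(s)^2 .
\end{equation}
Its eigenvalues are denoted by $\mu_1\le\mu_2\le\cdots$. We write $\Pi_\rho$ for the
spectral projector $\mathbf 1_{\{|Y|\le h^{-\rho}\}}$.

\begin{thm}\label{main}
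For every $\K$ and every fixed $j\ge1$, the following holds as $b\to+\infty$, uniformly
in $\nu\in\R$.
\begin{enumerate}
\item[(i)] $\lambda_j(b,\nu)=\alpha b^{1/2}+\mu_j+\OO(b^{-1})$.
\item[(ii)] There are symmetric differential operators $L_k$, given by universal
homogeneous polynomials of degree $k$ in $Y$ and $\kappa$, such that for every $N$ the
$j$-th eigenvalue of the Hermitian matrix
\[
M_N=\Pi_{1/3}\Big(\sum_{k=0}^Nh^{k-1}L_k\Big)\Pi_{1/3}
\qquad\text{on }\operatorname{Ran}\Pi_{1/3}
\]
equals $\lambda_j(b,\nu)+\OO(h^{2N/3-1})$. One has $L_0=a$, $L_1=c_1\kappa$ and
$L_2=aY^2+c_2\kappa^2$.
\end{enumerate}
\end{thm}

Effective boundary operators are a known tool for the magnetic Laplacian, see
\cite{FLRV,FHKR} and the references there. The closest result is the pseudodifferential
reduction of \cite{FLRV} for the Robin problem in bounded domains; its error corresponds
to $\OO(b^{-1/2})$ on our scale. We work directly with the D-to-N map and use only
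differential operators.

For the disk, all the coefficients can be computed.

\begin{thm}\label{disk}
Let $\K$ be the unit disk, so that $\eta=b+\alpha b^{1/2}+\nu+\frac{\alpha^2-1}6$, and
let $\{\eta\}$ be the fractional part of $\eta$. For every $N$, uniformly in $\nu$,
\[
\check\lambda^{DN}(b,\nu)=\min_{y\in\{-\{\eta\},\,1-\{\eta\}\}}\
\sum_{k=0}^Nh^{k-1}\ell_k(y)+\OO(h^N).
\]
The polynomials $\ell_k\in\mathbb Q[a][y]$ are determined by the recursion
\eqref{rec1}--\eqref{rec2}. The first ones are $\ell_0=a$, $\ell_1=c_1$,
$\ell_2=ay^2+c_2$ and
\begin{equation}\label{ell3}
\ell_3=\frac{1-2a^2}3y^3-\frac{1+4a^2}6y^2+\frac{4a^4-2a^2-3}{36}\,y
+\frac{11}{648}+\frac{79a^2}{810}+\frac{4a^4}{135}.
\end{equation}
\end{thm}

In particular, the third term is
$\frac\alpha2\big(\operatorname{dist}(\eta,\Z)^2-\frac{\alpha^2+5}{36}\big)b^{-1/2}$,
which evaluates the constants of \cite{HKN2}. When $\eta\in\Z$, we get
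$\lambda_1-\alpha b^{1/2}-\mu_1=\ell_3(0)h^2+\OO(h^3)$ with $\ell_3(0)>0$. Hence the
remainder in Theorem~\ref{main}(i) is optimal.

\begin{coro}\label{coro}
Let $\mathcal E(b,\nu)=\check\lambda^{DN}(b,\nu)-\alpha b^{1/2}-\frac{\alpha^2+2}6\kappa_0$.
The following holds uniformly in $\nu$.
\begin{enumerate}
\item[(i)] For every $\K$, $\mathcal E=\OO(b^{-1/4})$.
\item[(ii)] If $\K$ is not a disk and $l_*\ge0$ is the length of the longest arc on
which $\kappa=\kappa_0$, then
\[
\lim_{b\to+\infty}b^{1/2}\mathcal E=
\frac\alpha2\Big(\frac{\pi^2}{l_*^2}-\frac{\alpha^2+5}{36}\kappa_0^2\Big)\in\R\cup\{+\infty\}.
\]
\item[(iii)] Suppose that all the zeros of $\kappa-\kappa_0$ have finite order, and let
$2q$ be the largest order. Then $\mathcal E\sim\sum_{l\ge q}E_l\,b^{-l/(2q+2)}$, where
$E_q>0$ and the $E_l$ do not depend on $\nu$.
\end{enumerate}
\end{coro}

The case $q=1$ shows that (i) is optimal. For the Neumann problem with one
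non-degenerate well, an expansion of type (iii) is proved in \cite{FH1}. Together,
Theorem~\ref{disk} and (iii) give a complete expansion for every analytic obstacle.

\section{Generalities for the exterior problem}\label{gen}

Let $t=\operatorname{dist}(x,\K)$. We use the coordinates $(s,t)$ in a collar
$\{t\le t_0\}$ on which $J=1+t\kappa(s)\in[\half,2]$. There the one-form $A$ has the same
differential as
\[
\big(\theta-a/h-\beta\kappa+h^{-2}(t+\kappa t^2/2)\big)\,ds ,
\]
and the same circulation $2b|\K|+2\pi\nu$. So the two are gauge equivalent. In
Sections~\ref{strong} and \ref{flux}, functions on the collar and on $\pO$ are written in
this gauge, and $\Lambda$ stands for $\check\Lambda(b,\nu)$. With $t=h\tau$, we have in
the collar
\begin{equation}\label{H}
\HH:=h^2H_A=-J^{-1}\partial_\tau J\partial_\tau+(J^{-1}X)^2,\qquad
X=a-\tau+hY+h\kappa\Big(\beta-\frac{\tau^2}2\Big),
\end{equation}
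with $J=1+h\tau\kappa$. On $\pO$ we use the norms $\|f\|_k=\|(1+Y^2)^{k/2}f\|$, $k\in\Z$.
Since $[Y,\omega]=-i\omega'$, multiplication by a smooth function $\omega$ is bounded in
each of them, uniformly in $\theta$. All the estimates for $h\to0$ are uniform in $\nu$.

\begin{lemma}\label{agmon}
For small $h$, the harmonic extension $u$ of $f$ satisfies
\[
\|e^{t/2h}u\|^2_{L^2(\Omega)}\le C\big(h\|f\|^2+h^2Q(u)\big).
\]
Moreover, $Q(u)\le Ch^{-1}\|f\|_1^2$ and $\|u\|^2\le Ch\|f\|_1^2$.
\end{lemma}

\begin{proof}
Integration along the normals gives $\int_{t<h}|u|^2\le C(h\|f\|^2+h^2Q(u))$. Since the
field is $h^{-2}$, we have the classical bound
\begin{equation}\label{landau}
\|v\|^2\le h^2Q(v)\qquad\text{if }v_{|\pO}=0 .
\end{equation}
Take $w=\min(t/h,1)\,e^{\min(t,T)/2h}$. The equation gives $Q(wu)=\|u\nabla w\|^2$, so that
$\|wu\|^2\le\frac14\|wu\|^2+C\int_{t<h}|u|^2$. Letting $T\to\infty$ proves the first
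estimate. The second follows by testing with $(1-t/h)_+f(s)$, and the third follows from
the first two.
\end{proof}

\section{The half-plane and the disk -- reminder and complements}

\subsection{The half-plane}

Let $\mathfrak m(\xi)$ be the minimum of $\int_0^\infty(|F'|^2+(\tau-\xi)^2|F|^2)\,d\tau$
under the constraint $F(0)=1$. We recall from \cite{HN0} and \cite[Section 2.3]{HKN1}
that $\min\mathfrak m=\mathfrak m(a)=a$. From now on $F$ is the minimizer for $\xi=a$. It
is a real Schwartz function, and
\begin{equation}\label{mom}
F'(0)=-a,\qquad\int_0^\infty(\tau-a)F^2d\tau=0,\qquad
\int_0^\infty(\tau-a)^3F^2d\tau=\frac{1-2a^2}6 .
\end{equation}
If $w$ is the decaying solution of $w''=x^2w$, then $\mathfrak m(\xi)=-w'(-\xi)/w(-\xi)$,
whence $\mathfrak m'=\xi^2-\mathfrak m^2$. For $\xi\le0$ we have $\mathfrak m>|\xi|$, since
$(\tau-\xi)^2>\xi^2$. Thus $\mathfrak m''=2\xi>0$ at every critical point, and $a$ is the
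only one. It follows that, for some $c>0$,
\begin{equation}\label{gap}
\mathfrak m(a+\xi)\ge a+c\min(\xi^2,1),\qquad\xi\in\R .
\end{equation}

\subsection{The exterior of the disk}

For $m\in\R$, the decaying solution of
\begin{equation}\label{ode}
-v''-\frac{v'}r+\Big(\frac mr-br\Big)^2v=0
\end{equation}
is $v=r^me^{-br^2/2}U(\half,m+1,br^2)>0$, where $U$ is the confluent hypergeometric
function of the second kind. We set $\lambda(m,b)=-v'(1)/v(1)$. For the unit disk,
$e^{ins}$ is an eigenfunction of $\check\Lambda(b,\nu)$ with eigenvalue
$\lambda(n-\nu,b)$, see \cite[Section 5]{HN}.

The next two identities are forms of the differential and contiguity relations for $U$
that are used in \cite{HN}.

\begin{lemma}
With $\lambda=\lambda(m,b)$ and $p=m-b$, we have
\begin{align}
2b\,\partial_b\lambda&=\lambda^2-p^2,\label{ric}\\
\big(\lambda(m-1,b)-\lambda\big)(2b+p-\lambda)&=\lambda^2-p^2-(\lambda-p).\label{cont}
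\end{align}
\end{lemma}

\begin{proof}
By scaling, $-rv'(r)/v(r)=\lambda(m,br^2)$, so \eqref{ric} is the Riccati form of
\eqref{ode}. Next, $\tilde v=v'+(m/r+br)v$ is a decaying solution of \eqref{ode} with
$m-1$ in place of $m$. Normalizing $v(1)=1$, we find $\tilde v(1)=2b+p-\lambda$ and
$\tilde v'(1)=\lambda+p^2-(p+2b)\lambda-p$. Now
$-\tilde v'(1)=\lambda(m-1,b)\tilde v(1)$ is \eqref{cont}.
\end{proof}

\begin{lemma}\label{small}
Let $\nu\in(-\half,\half]$. As $b\to0^+$,
\begin{gather*}
\sup_{n\ne0}\big|\lambda(n-\nu,b)-|n-\nu|\big|=\OO(\delta_\nu(b)),\\
\lambda(-\nu,b)=|\nu|+C_\nu b^{|\nu|}+\OO(b^{2|\nu|})\quad(\nu\neq0),\qquad
\frac2{\lambda(0,b)}=\log\frac4b-\gamma+\OO(b^2\log^2b).
\end{gather*}
\end{lemma}

\begin{proof}
Normalize $v(1)=1$, so that $0<v\le1$ on $[1,\infty)$ by the maximum principle. The
operator in \eqref{ode} maps $\phi=r^{-|m|}e^{-b(r^2-1)/2}$ to $2b(1-|m|-m)\phi$. Green's
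formula gives
\[
\lambda(m,b)=|m|+b+2b(1-|m|-m)\int_1^\infty v\phi\,r\,dr .
\]
Hence $|\lambda(m,b)-|m||\le15b$ for $|m|\ge3$.

Finitely many values of $m$ remain. For $m\notin\Z$, the connection formula
\cite[\S13.2]{DLMF} shows that $e^{br^2/2}v$ is proportional to
\[
\frac{\Gamma(-m)}{\Gamma(\half-m)}\,r^mM(\tfrac12,1+m,br^2)
+\frac{\Gamma(m)}{\sqrt\pi}\,b^{-m}r^{-m}M(\tfrac12-m,1-m,br^2),
\]
where Kummer's function $M$ is entire and equals $1$ at the origin. Thus
$\lambda(m,b)=|m|+\OO(b+b^{|m|})$. For $m=\half$ the first coefficient vanishes and the
error is $\OO(b)$. For $m=-\nu$, comparing the two coefficients gives $C_\nu$. For
$m\in\Z\setminus\{0\}$, the logarithmic series of $U$ (same reference) gives the error
$\OO(b+b^{|m|}|\log b|)$. Finally, for $m=0$, $v$ is proportional to the Bessel function
$K_0(br^2/2)$, so $\lambda(0,b)=bK_1(b/2)/K_0(b/2)$.
\end{proof}

\section{Weak magnetic field limit}

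We prove Theorem~\ref{weak}, in the original gauge. Fix $R$ such that $\K\subset\{r<R\}$.
Let $\Omega_R=\Omega\cap\{r<R\}$ and $\mathcal V=\{v\in H^1(\Omega_R):v_{|\pO}=0\}$, and
denote by $\hat u_n$ the Fourier coefficients of $u$ on $\{r=R\}$. Minimizing first in
$\{r>R\}$, we see that $\la\check\Lambda(b,\nu)f,f\ra$ is the minimum of
\[
\mathfrak a_b(u)=\int_{\Omega_R}|(D-A_{b,\nu})u|^2dx
+2\pi\sum_{n\in\Z}\lambda(n-\nu,bR^2)|\hat u_n|^2
\]
over the $u\in H^1(\Omega_R)$ with trace $f$ on $\pO$. The same is true for $b=0$, with
$\lambda(m,0)=|m|$. Indeed, $\mathfrak a_0$ is coercive on $\mathcal V$ by the diamagnetic
and Poincar\'e inequalities, and its minimizer, continued by
$\sum\hat u_n(r/R)^{-|n-\nu|}e^{in\vartheta}$, is $u_f$. In particular
$\la P_\nu f,f\ra=R^{2|\nu|}|(\hat u_f)_0|^2$.

Let $G\in\mathcal V$ be defined by $\mathfrak a_0(v,G)=\hat v_0$ for all $v\in\mathcal V$.
Then $\hat G_0=\mathfrak a_0(G)>0$, $H_{A_{0,\nu}}G=0$ in $\Omega_R$, and $G$ is smooth up
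to $\pO$. By Green's formula, $(\hat u_f)_0$ is the scalar product of $f$ with the inward
normal derivative of $G$. Hence $P_\nu$ is bounded on $L^2(\pO)$. It is nonzero, as the
solution $r^{-|\nu|}$ shows.

Put $\epsilon=\lambda(-\nu,bR^2)-|\nu|$ and
$\tilde{\mathfrak a}(u)=\mathfrak a_0(u)+2\pi\epsilon|\hat u_0|^2$. The minimizer of
$\tilde{\mathfrak a}$ with trace $f$, and the corresponding D-to-N map, are
\begin{equation}\label{rank}
\tilde u=u_f-\frac{2\pi\epsilon\,(\hat u_f)_0}{1+2\pi\epsilon\hat G_0}\,G,\qquad
\tilde\Lambda=\check\Lambda(0,\nu)+\frac{2\pi\epsilon R^{-2|\nu|}}{1+2\pi\epsilon\hat G_0}\,P_\nu .
\end{equation}

Write $\delta=\delta_\nu(b)$. By Lemma~\ref{small}, $\mathfrak a_b-\tilde{\mathfrak a}$ is
$\OO(\delta)$ as a form on $H^1(\Omega_R)$. Let $u$ be the minimizer of $\mathfrak a_b$ and
$w=u-\tilde u\in\mathcal V$. Coercivity gives $\|w\|_{H^1}\le C\delta\|f\|_{H^{1/2}}$.
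Moreover $H_{A_{b,\nu}}w=(H_{A_{0,\nu}}-H_{A_{b,\nu}})\tilde u$ has norm at most
$Cb\|f\|_{H^{1/2}}$ in $L^2(\Omega_R)$. By elliptic regularity, the $H^2$ norm of $w$ near
$\pO$ is at most $C\delta\|f\|_{H^{1/2}}$. Taking magnetic normal derivatives, we get
\[
\|(\check\Lambda(b,\nu)-\tilde\Lambda)f\|_{H^{1/2}}\le C\delta\|f\|_{H^{1/2}} .
\]
The difference is symmetric, so the same bound holds in $H^{-1/2}$ by duality, and in
$L^2$ by interpolation.

For $\nu\ne0$, the theorem now follows from \eqref{rank} and Lemma~\ref{small}. For
$\nu=0$, we have $2\pi G=g_\K-\log_+(r/R)$, where $g_\K=\log r-\log\capa(\K)+o(1)$ is the
Green function of $\Omega$ with pole at infinity. Hence
$2\pi\hat G_0=\log(R/\capa(\K))$, and
\[
\frac1\epsilon+2\pi\hat G_0=\half\Big(\log\frac4{b\,\capa(\K)^2}-\gamma\Big)+\OO(b^2\log^2b).
\]
This completes the proof. \hfill$\Box$

\section{Strong magnetic field limit}\label{strong}

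\subsection{Expansion of the D-to-N map}

By a word of length $k$ we mean a product of $k$ factors, each equal to $Y$ or $\kappa$.

\begin{prop}\label{expand}
There are symmetric operators $L_k$, which are linear combinations of words of length $k$
with universal real coefficients, such that for every $N$
\begin{equation}\label{exp}
\Big\|\Lambda f-\sum_{k=0}^Nh^{k-1}L_kf\Big\|_{-1}\le C_Nh^N\|f\|_{N+2}.
\end{equation}
Moreover $L_0=a$ and $L_1=c_1\kappa$.
\end{prop}

\begin{proof}
Expanding $J^{-1}$ in \eqref{H}, we get a formal series $\sum h^k\HH_k$. Here $\HH_k$ is a
sum of words of length $k$, multiplied by differential operators in $\tau$ with real
polynomial coefficients. With $z=\tau-a$,
\[
\HH_0=-\partial_\tau^2+z^2,\qquad
\HH_1=-\kappa\partial_\tau-2z(Y+\beta\kappa)+\kappa(a^2z-z^3).
\]
The Dirichlet problem for $\HH_0$ is uniquely solvable in the Schwartz space of the
half-line. So we can define $U_0=F$ and, for $k\ge1$,
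\[
\HH_0U_k=-\sum_{l=1}^k\HH_lU_{k-l},\qquad U_k(0)=0 .
\]
Each $U_k$ is a combination of words of length $k$, whose coefficients are universal real
Schwartz functions of $\tau$. We put $L_k=-\partial_\tau U_k(0)$. Then $L_0=a$, and
$L_1=\int F\HH_1F\,d\tau=c_1\kappa$ by \eqref{mom}.

Let $\chi\in C_c^\infty([0,t_0))$ equal $1$ near $0$, and let
$u_N=\chi(t)\sum_{k\le N}h^kU_kf$. In $\HH u_N$ the terms of order at most $N$ cancel. The
others decay rapidly in $\tau$ and contain at most $N+2$ factors $Y$. Returning to the
variable $t$, we obtain
\begin{equation}\label{res}
\|H_Au_N\|_{L^2(\Omega)}\le C_Nh^{N-1/2}\|f\|_{N+2}.
\end{equation}
If $u'$ is the harmonic extension of $f'$, then
\[
\la\Lambda f,f'\ra=Q(u_N,u')=\sum_{k\le N}h^{k-1}\la L_kf,f'\ra+\la H_Au_N,u'\ra .
\]
Lemma~\ref{agmon} now gives \eqref{exp}. Finally, we may let $h\to0$ with $\theta$ fixed,
by adjusting $\nu$. As $\Lambda$ is symmetric, so is each $L_k$.
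\end{proof}

\subsection{Computation of the coefficients}

Let $\ell_k(y)$ be the polynomial obtained from $L_k$ by the substitution $Y=y$,
$\kappa=1$. For the unit disk, \eqref{exp} applied to $e^{ins}$ gives, for all real $m$,
\begin{equation}\label{diskexp}
\lambda(m,b)=\sum_{k=0}^Nh^{k-1}\ell_k(y)+\OO\big(h^N(1+|y|)^{N+3}\big),\qquad
y=m-b-\frac ah-\beta .
\end{equation}

This series satisfies \eqref{cont} formally. It also satisfies \eqref{ric} formally. To
see it, let $\lambda^N$ be the sum in \eqref{diskexp} and
$E=2b\partial_b\lambda^N-(\lambda^N)^2+p^2$, which is a polynomial in $y$ and $h^{\pm1}$.
For bounded $y$ we have $E=2b\partial_b(\lambda^N-\lambda)+\OO(h^{N-1})$. Fix an interval
$I$, take $m$ large, and integrate over the $b$ for which $y\in I$. We get
$\int h^2E\,db=\OO(h^N)$. On this range $db=-(1+\OO(h))\,dy$, and $h$ is constant up to a
factor $1+\OO(h^2)$. So the leading coefficient of $E$ in $h$, if its order were less than
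$N-2$, would have integral zero over every $I$. Hence $E=\OO(h^{N-2})$.

Write formally $\lambda^2-p^2=\sum_{k\ge1}h^{k-2}S_k$. Since $p=a/h+y+\beta$,
\[
S_1=a(1-2y),\qquad S_2=2a\ell_2+c_1^2-(y+\beta)^2,\qquad
S_k=\sum_{i+l=k}\ell_i\ell_l\quad(k\ge3).
\]
We have $2b\partial_bh=-h$ and $2b\partial_by=-h^{-2}-a/h$. The coefficient of $h^{k-2}$
in \eqref{ric} is therefore
\begin{equation}\label{rec1}
\ell_{k+1}'=-a\ell_k'-(k-2)\ell_{k-1}-S_k,\qquad k\ge1 .
\end{equation}
This leaves the constants of integration undetermined. They are given by \eqref{cont} at
$y=\half$. Let $[\ell]=\int_{-1/2}^{1/2}\ell\,dy$. Since
$\lambda-p=\half-y+\sum_{i\ge2}h^{i-1}\ell_i$, the coefficient of $h^{k-2}$, $k\geq3$, reads
\[
-[\ell_{k+1}']+\sum_{i=2}^{k-2}\ell_i(\tfrac12)[\ell_{k-i}']
=S_k(\tfrac12)-\ell_{k-1}(\tfrac12).
\]
Inserting \eqref{rec1}, we obtain for $k\ge3$
\begin{equation}\label{rec2}
(k-2)[\ell_{k-1}]+\ell_{k-1}(\tfrac12)=S_k(\tfrac12)-[S_k]-a[\ell_k']
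-\sum_{i=2}^{k-2}\ell_i(\tfrac12)[\ell_{k-i}'] .
\end{equation}
On the right, $\ell_k$ enters only through $2a(\ell_k(\half)-[\ell_k])-a[\ell_k']$. This
expression vanishes on constants and on odd polynomials. By \eqref{rec1}, the constant
$\ell_{k-1}(0)$ affects $\ell_k'$ only by a constant. So the right-hand side depends
neither on $\ell_k(0)$ nor on $\ell_{k-1}(0)$, and \eqref{rec2} determines
$(k-1)\ell_{k-1}(0)$. By induction, $\ell_k\in\mathbb Q[a][y]$.

Explicitly, \eqref{rec1} gives $\ell_2'=2ay$ and
\[
\ell_3'=(1-2a^2)y^2+2c_3y+\tfrac14-c_1-2a\ell_2(0).
\]
For $k=3$, \eqref{rec2} reads $\frac a3+2\ell_2(0)=\frac a3(c_1+c_3)$, so $\ell_2(0)=c_2$.
For $k=4$, it gives $[\ell_3]=\frac1{324}+\frac{17a^2}{405}+\frac{4a^4}{135}$. This proves
\eqref{ell3}. We write $\ell_3=e_3y^3+c_3y^2+e_1y+e_0$.

We return to a general obstacle. Since $L_k$ is symmetric, each of its words can be
replaced by the mean of that word and its reverse. We also have
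\[
\tfrac12(Y^2\kappa+\kappa Y^2)=Y\kappa Y-\tfrac12\kappa'',\qquad
\tfrac12(Y\kappa^2+\kappa^2Y)=\kappa Y\kappa .
\]
By universality, the computation for the disk thus yields
\begin{equation}\label{L23}
L_2=aY^2+c_2\kappa^2,\qquad L_3=e_3Y^3+c_3Y\kappa Y+e_1\kappa Y\kappa+\omega_3,
\end{equation}
where $\omega_3$ is a smooth function independent of $b$ and $\nu$.

\subsection{Localization of the eigenfunctions}

Put $V=\kappa-\kappa_0\ge0$. A family $f=f_h$ is called \emph{admissible} if
\[
\|f\|_k=\OO(h^{-k/4})\ \ (k\ge0),\qquad\|Vf\|=\OO(h^{1/2}),\qquad\|\zeta f\|=\OO(h^\infty)
\]
for every smooth $\zeta$ supported in $\{V>0\}$. By interpolation, $\|\zeta f\|_k$ is then
$\OO(h^\infty)$ for every $k$.

Let $V(s_0)=0$, so that $V=\OO((s-s_0)^2)$. The functions
$h^{-1/8}e^{i\theta s}\phi(h^{-1/4}(s-s_0))$ with $\phi\in C_c^\infty(\R)$ are admissible.
Let $\phi$ range over a space of dimension $j$. The min-max principle and \eqref{exp} with
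$N=3$ give
\begin{equation}\label{upper}
\lambda_j-a/h\le c_1\kappa_0+C_jh^{1/2},\qquad\mu_j\le c_1\kappa_0+C_jh^{1/2}.
\end{equation}

\begin{lemma}\label{rough}
If $\Lambda f=\lambda f$, $\|f\|=1$ and $\lambda\le a/h+C_0$, then
$\|f\|_k=\OO(h^{-4k/5})$ for every $k\ge0$.
\end{lemma}

\begin{proof}
By periodicity we may assume $|\nu|\le1$. The harmonic extension $u$ is smooth up to the
boundary. Let $v=\chi_0(h^{1/4}\tau)u$, where $\chi_0\in C_c^\infty([0,2))$ equals $1$ on
$[0,1]$. By Lemma~\ref{agmon} and interior elliptic estimates, which cost only powers of
$h$, the function $\HH v$ and all its derivatives are $\OO(h^\infty)$.

Let $X_0=a-\tau+hY$. For $w$ supported in $\{\tau\le2h^{-1/4}\}$, consider the forms
\begin{align*}
\mathfrak q_0(w)&=\iint\big(|\partial_\tau w|^2+|X_0w|^2\big)\,ds\,d\tau,\\
\mathfrak q(w)&=\iint\big(J|\partial_\tau w|^2+J^{-1}|Xw|^2\big)\,ds\,d\tau
-h\lambda\|w(0)\|^2 ,
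\end{align*}
where $w(0)$ is the trace at $\tau=0$. We have $\|w\|^2\le C\mathfrak q_0(w)$, by the
positivity of the de Gennes constant. Fourier decomposition and \eqref{gap} give, with
$\delta=c'h^{2/5}$ and some $c'>0$,
\begin{equation}\label{q0}
\mathfrak q_0(w)\ge\la\mathfrak m(a+hY)w(0),w(0)\ra
\ge a(1+\delta)\|w(0)\|^2-a\delta\|\Pi_{4/5}w(0)\|^2 .
\end{equation}
On the support of $w$, the functions $J-1$ and $X-X_0$ are $\OO(h^{1/2})$ together with all
their $s$-derivatives. So the integral in $\mathfrak q(w)$ is at least
$(1-Ch^{1/2})\mathfrak q_0(w)$. Since $h\lambda\le a+C_0h$ and $h^{1/2}=o(\delta)$, we
deduce from \eqref{q0} that
\begin{equation}\label{garding}
\mathfrak q(w)\ge\frac\delta2\,\mathfrak q_0(w)-2a\delta\|\Pi_{4/5}w(0)\|^2 .
\end{equation}

Let $n_k=\mathfrak q_0(Y^kv)^{1/2}$. The boundary condition $-\partial_\tau v=h\lambda v$
gives
\[
\mathfrak q(v,Y^{2k}v)=\la Y^kJ\HH v,Y^kv\ra=\OO(h^\infty)\,n_k .
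\]
The operator $Y$ commutes with $\partial_\tau$ and $X_0$. Commuting $Y^k$ with the
coefficients, we therefore get
\[
\mathfrak q(Y^kv)\le Cn_k\Big(h^{1/2}\sum_{l<k}n_l+\OO(h^\infty)\Big).
\]
With \eqref{garding} and $\|\Pi_{4/5}Y^kf\|\le h^{-4k/5}$, this yields
$n_k\le C(\sum_{l<k}n_l+h^{-4k/5})$. Hence $n_k=\OO(h^{-4k/5})$ by induction. We conclude
with $a\|Y^kf\|^2\le n_k^2$.
\end{proof}

\begin{prop}\label{adm}
For fixed $j$, the $j$-th normalized eigenfunctions of $\Lambda$ and of $\LL$ are
admissible. Moreover, $\lambda_j-a/h$ and $\mu_j$ are both $c_1\kappa_0+\OO(h^{1/2})$.
\end{prop}

\begin{proof}
Let $\Lambda f=\lambda_jf$ and $\varepsilon=\lambda_j-a/h-c_1\kappa_0$. By \eqref{upper},
$\varepsilon\le Ch^{1/2}$. By Lemma~\ref{rough}, $(1-\Pi_{5/6})f$ is $\OO(h^\infty)$ in
every norm, so that
\begin{equation}\label{bern}
\|f\|_{k+l}\le Ch^{-5l/6}\|f\|_k+\OO(h^\infty).
\end{equation}
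Given $M$, for $N$ large, \eqref{exp}, \eqref{L23} and Lemma~\ref{rough} give
\begin{equation}\label{eq}
\|(ahY^2+c_1V-\varepsilon+\mathcal R)f\|_{-1}=\OO(h^M),\qquad
\mathcal R=c_2h\kappa^2+\sum_{l=3}^Nh^{l-1}L_l .
\end{equation}
We take the scalar product with $Y^{2k}f$, with $M$ large in terms of $k$. By \eqref{bern},
\begin{align*}
|\la\mathcal Rf,Y^{2k}f\ra|&\le Ch\|f\|_k^2+C\sum_{l=3}^Nh^{l-1}\|f\|_{k+l-1}\|f\|_{k+1}\\
&\le Ch\|f\|_k^2+Ch^{7/6}\|f\|_{k+1}^2 .
\end{align*}
Also, since $[[V,Y^k],Y^k]$ has order $2k-2$,
\[
\Re\la Vf,Y^{2k}f\ra=\la VY^kf,Y^kf\ra+\tfrac12\la[[V,Y^k],Y^k]f,f\ra\ge-C\|f\|_{k-1}^2 ,
\]
and the left-hand side is nonnegative for $k=0$. Taking $k=0$, we get $\varepsilon\ge-Ch$
and $\|f\|_1^2\le Ch^{-1/2}$. For $k\ge1$ we get
\[
h\|f\|_{k+1}^2\le C\big(h^{1/2}\|f\|_k^2+\|f\|_{k-1}^2\big).
\]
By induction, $\|f\|_k=\OO(h^{-k/4})$. Thus
$\|(ahY^2-\varepsilon+\mathcal R)f\|=\OO(h^{1/2})$, and the scalar product of \eqref{eq}
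with $Vf$ gives $\|Vf\|=\OO(h^{1/2})$.

Let $\zeta,\zeta_1$ be real, smooth and supported in $\{V>0\}$, with $\zeta_1=1$ near the
support of $\zeta$. As for \eqref{bern}, we have
$\|\zeta_1f\|_l\le Ch^{-l/3}\|\zeta_1f\|+\OO(h^\infty)$. The operators in \eqref{eq} are
local, so the scalar product with $\zeta^2f$ gives
\[
\|\zeta f\|^2\le Ch^{1/3}\|\zeta_1f\|\,\|\zeta f\|+\OO(h^{M-1}).
\]
Iterating with nested cut-off functions, we obtain $\|\zeta f\|=\OO(h^\infty)$.

An eigenfunction of $\LL$ satisfies \eqref{eq} with zero right-hand side,
$\varepsilon=\mu_j-c_1\kappa_0$ and $\mathcal R=c_2h\kappa^2+c_3\kappa_0h^2Y^2$. The bound
on $\la\mathcal Rf,Y^{2k}f\ra$ is then immediate, and the rest of the proof is unchanged.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{disk}}

\paragraph{All orders.}
Let $\Pi=\Pi_{1/3}$. By Proposition~\ref{adm}, $\|(1-\Pi)f\|_1=\OO(h^\infty)$ on the unit
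sphere of the span of the first $j$ eigenfunctions of $\Lambda$. By Lemma~\ref{agmon} and
the min-max principle, the $j$-th eigenvalue of $\Pi\Lambda\Pi$ on
$\operatorname{Ran}\Pi$ is $\lambda_j+\OO(h^\infty)$. By \eqref{exp},
$\|\Pi\Lambda\Pi-M_N\|\le Ch^{N-(N+3)/3}$. This proves Theorem~\ref{main}(ii).

\paragraph{Disks.}
If $\kappa$ is constant, then $\Lambda$ and $\LL$ are diagonal in the eigenbasis of $Y$. By
Proposition~\ref{adm}, their first $j$ eigenvalues correspond to eigenvalues $y$ of $Y$ with
$|y|\le Ch^{-1/4}$. For such $y$, \eqref{exp} with $N=4$ shows that the eigenvalues of
$\Lambda-a/h$ and of $\LL$ are both
\[
c_1\kappa_0+h(ay^2+c_2\kappa_0^2)+\OO\big(h^2(1+|y|)^3\big).
\]
So the first $j$ eigenvalues correspond to bounded $y$, which gives Theorem~\ref{main}(i).
For the unit disk we have $y=n-\eta$, and the ground state corresponds to one of the two
integers adjacent to $\eta$. Theorem~\ref{disk} then follows from \eqref{diskexp}.

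\paragraph{Other obstacles.}
Assume $V\not\equiv0$. The terms of odd order in $h^2L_3$ are a priori only $\OO(h^{5/4})$.
We remove them by a change of test functions. Write $\LL=a_hhY^2+W$, with
$a_h=a+c_3\kappa_0h$ and $W=c_1\kappa+c_2h\kappa^2$. Let $f$ be admissible and let
$\mu=c_1\kappa_0+\OO(h^{1/2})$ be real.

If $\omega$ is real, $\omega''=\OO(1)$ and $\|\omega f\|=\OO(h^{1/2})$, then
\begin{equation}\label{omega}
\la\omega Yf,Yf\ra=\Re\la Y^2f,\omega f\ra+\tfrac12\la\omega''f,f\ra=\OO(1).
\end{equation}
We use \eqref{exp} with $N=4$, \eqref{L23}, and \eqref{omega} with $\omega=V$. Since
$h^3\la L_4f,f\ra=\OO(h^2)$, we find
\[
\la(\Lambda-a/h)f,f\ra=\la\LL f,f\ra+h^2\Re\la Yf,(e_3Y^2+e_1\kappa^2)f\ra+\OO(h^2).
\]
Set $\sigma=e_3/(2a_h)$ and $\varrho=a_h^{-1}\big(\half e_1h\kappa^2-\sigma(W-\mu)\big)$.
Substituting $a_hhY^2=(\LL-\mu)-(W-\mu)$, we get
\begin{multline}\label{odd}
\la(\Lambda-a/h-\mu)f,f\ra=\la(\LL-\mu)f,f\ra+2\sigma h\Re\la Yf,(\LL-\mu)f\ra\\
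+2a_hh\Re\la Yf,\varrho f\ra+\OO(h^2).
\end{multline}

Fix a real smooth $\zeta$ supported in $\{V>0\}$ with $\int\zeta\,ds=1$. There is a real
function $\phi$ on the closed curve $\pO$ such that $\phi'=\varrho-\zeta\int\varrho\,ds$.
Its derivatives are bounded uniformly in $h$. We have
$\|(\phi'-\varrho)f\|=\OO(h^\infty)$, and $\|\phi'f\|=\OO(h^{1/2})$ because
$|\varrho|\le C(V+h^{1/2})$. Define
\[
T=e^{i\phi}(1+\sigma hY),\qquad g=(1+\sigma hY)f .
\]
Then
\[
\la(\LL-\mu)Tf,Tf\ra=\la(\LL-\mu)g,g\ra+2a_hh\Re\la Yg,\phi'g\ra+a_hh\|\phi'g\|^2 .
\]
We examine the three terms on the right.
\begin{itemize}
\item By \eqref{omega} with $\omega=W-\mu$, we have $\la(\LL-\mu)Yf,Yf\ra=\OO(1)$. So the
first term equals the first two terms on the right of \eqref{odd}, up to $\OO(h^2)$.
\item By \eqref{omega} with $\omega=\phi'$, we have
$\la Yg,\phi'g\ra=\la Yf,\varrho f\ra+\OO(h)$. So the second term equals the third term of
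\eqref{odd}, up to $\OO(h^2)$.
\item The last term is $\OO(h^2)$, since $\|\phi'g\|=\OO(h^{1/2})$.
\end{itemize}
We have proved that
\begin{equation}\label{key}
\la(\Lambda-a/h-\mu)f,f\ra=\la(\LL-\mu)Tf,Tf\ra+\OO(h^2),\qquad
\|Tf\|=\|f\|+\OO(h^{3/4}).
\end{equation}

Take first $\mu=\lambda_j-a/h$, and let $f$ range over the unit sphere of the span of the
first $j$ eigenfunctions of $\Lambda$. The left-hand side of \eqref{key} is nonpositive, so
the min-max principle gives $\mu_j\le\lambda_j-a/h+Ch^2$.

Take next $\mu=\mu_j$, and let $\psi$ range over the unit sphere of the span of the first
$j$ eigenfunctions of $\LL$. The function
$f=(1-\sigma hY+\sigma^2h^2Y^2)e^{-i\phi}\psi$ is admissible, with norm $1+\OO(h^{3/4})$.
Moreover, $Tf-\psi=\sigma^3h^3e^{i\phi}Y^3e^{-i\phi}\psi$ is $\OO(h^2)$ in the norm
$\|\cdot\|_1$. Hence $\la(\LL-\mu)Tf,Tf\ra\le Ch^2$, and \eqref{key} gives
$\lambda_j-a/h\le\mu_j+Ch^2$. This proves Theorem~\ref{main}(i). \hfill$\Box$

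\subsection{Applications}

We prove Corollary~\ref{coro}. Part (i) is contained in Proposition~\ref{adm}.

\medskip\noindent(ii) By Theorem~\ref{main}(i), up to $\OO(h)$, $\mathcal E/h$ is the minimum
over $\|f\|=1$ of
\[
a_h\|Yf\|^2+\int(c_1V/h+c_2\kappa^2)|f|^2ds .
\]
If $l_*>0$, we test with $e^{i\theta s}$ times the Dirichlet ground state of a longest arc.
This gives $\limsup\mathcal E/h\le a\pi^2/l_*^2+c_2\kappa_0^2$. Conversely, suppose that the
minimum stays bounded along a sequence $h\to0$, and let $f_h$ be minimizers. Since
$\||f_h|'\|\le\|Yf_h\|$, a subsequence of $|f_h|$ converges uniformly, and weakly in $H^1$,
to a normalized function $f_0$ vanishing on $\{V>0\}$. The components of $\{f_0>0\}$ have
length at most $l_*$. Hence $l_*>0$ and $\|f_0'\|^2\ge\pi^2/l_*^2$, which gives the matching
lower bound.

\medskip\noindent(iii) The function $V$ has finitely many zeros. Let $v>0$ be the smallest
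value of $V^{(2q)}/(2q)!$ at the zeros of order $2q$, and let $s_1,\dots,s_n$ be the zeros
of order $2q$ where it is attained. Put $\epsilon=h^{1/(2q+2)}$. The operator
$B_0=-a\partial_x^2+c_1vx^{2q}$ on $\R$ has a simple lowest eigenvalue $E_*>0$.

On a small arc around each zero $s_*$ we have $V\ge v'(s-s_*)^{2q}$. Here $v'$ can be taken
arbitrarily close to $v$ at $s_1,\dots,s_n$, and larger than $v$ at the other zeros. The IMS
localization formula with a fixed partition of unity has an error
$\OO(h)=o(\epsilon^{2q})$. By scaling, it gives for some $\delta>0$
\begin{equation}\label{count}
\mu_{n+1}\ge c_1\kappa_0+\epsilon^{2q}(E_*+\delta).
\end{equation}

Near $s_i$, we conjugate by $e^{i\theta s}$, put $s=s_i+\epsilon x$, and expand $\kappa$ in
its Taylor series. The operator $h^{k-1}L_k$ contributes only powers of $\epsilon$ with
exponent at least $(2q+1)k-2q-2$. Therefore, formally,
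\[
\sum_kh^{k-1}L_k=a/h+c_1\kappa_0+\epsilon^{2q}(B_0+\epsilon B_1+\epsilon^2B_2+\cdots),
\]
where the $B_l$ are symmetric differential operators with polynomial coefficients,
independent of $\nu$. The reduced resolvent of $B_0$ at $E_*$ preserves $\mathcal S(\R)$. So
the Rayleigh--Schr\"odinger procedure gives a formal eigenfunction with coefficients in
$\mathcal S(\R)$, and a unique formal eigenvalue $z_i(\epsilon)=E_*+\cdots$ of
$\sum\epsilon^lB_l$. The invariance under $(\epsilon,x)\mapsto(-\epsilon,-x)$ shows that
$z_i$ is even in $\epsilon$.

We truncate these eigenfunctions, cut them off on disjoint arcs and normalize them. They
satisfy $\|f\|_k=\OO(h^{-k/4})$, so $\Pi_{1/3}$ changes them by $\OO(h^\infty)$. For $N$
large we obtain $n$ almost orthonormal quasimodes of $M_N$, with errors of any prescribed
order. By \eqref{count} and Theorem~\ref{main}, they span, up to such errors, the spectral
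subspace of the first $n$ eigenvalues of $M_N$. Hence
$\mathcal E\sim\epsilon^{2q}z_i(\epsilon)$, where $z_i$ is the smallest of the $n$ series in
the lexicographic order. \hfill$\Box$

\section{Flux effects and strong diamagnetism}\label{flux}

We prove Theorem~\ref{dia}. The spectrum depends on the potential only through the field
and the circulation. By translation and scaling, the case of any disk thus reduces to
\cite[Theorem 1.4]{HN}. So we assume $V\not\equiv0$, and we write
$\lambda=\check\lambda^{DN}$.

Let $I\subset\{V>0\}$ be a closed arc of positive length and $S=\{s\in I,\ t\le t_0\}$. Let
$u$ be the harmonic extension of a normalized ground state $f$. By \eqref{landau} and
\eqref{res}, $\|u-u_N\|\le Ch^{N+3/2}\|f\|_{N+2}$. The function $u_N$ is obtained from $f$
by differential operators in $s$. Since $N$ is arbitrary, Proposition~\ref{adm} and
Lemma~\ref{agmon} give
\begin{equation}\label{uloc}
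\|u\|_{L^2(S)}=\OO(h^\infty),\qquad\|e^{t/2h}u\|^2\le Ch .
\end{equation}
These bounds are gauge invariant, and we now return to the original gauge.

As in \cite{FH2}, we use the fact that the collar with $S$ removed is simply connected.
There are real functions $\varphi_1,\varphi_2\in C_c^\infty(\overline\Omega)$ such that, on
this set,
\[
\hat A_1:=A_{1,0}-\nabla\varphi_1=(2t+\kappa t^2)\,ds,\qquad
\hat A_2:=A_{0,1}-\nabla\varphi_2=0 .
\]
Outside $S$ we have $|\hat A_1|\le Ct$, and $\hat A_2$ is bounded on $\Omega$. By
\eqref{uloc}, $\|\hat A_1u\|^2=\OO(h^3)$ and $\|\hat A_2u\|=\OO(h^\infty)$.

For $|\epsilon|\le1$, the test function $e^{i\epsilon\varphi_2}u$ gives
\[
\lambda(b,\nu+\epsilon)^{1/2}\le\lambda(b,\nu)^{1/2}+\|\hat A_2u\| .
\]
By periodicity and uniformity in $\nu$, this proves the second statement of the theorem.

For $\epsilon>-b$, the test function $e^{i\epsilon\varphi_1}u$ gives
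\begin{equation}\label{concave}
\lambda(b+\epsilon,\nu)\le\lambda(b,\nu)+\epsilon\,d_b+C\epsilon^2b^{-3/2},\qquad
d_b=-2\Re\la(D-A)u,\hat A_1u\ra .
\end{equation}
Since $d_b$ is bounded, $\lambda(\cdot,\nu)$ is locally Lipschitz for large $b$. Moreover
$\partial_b\lambda=d_b$ wherever the derivative exists. We take $\epsilon=\pm b^{5/8}$ in
\eqref{concave} and apply Corollary~\ref{coro}(i) at $b$ and at $b+\epsilon$. This yields,
for almost every large $b$ and uniformly in $\nu$,
\[
\partial_b\lambda(b,\nu)=\frac\alpha2\,b^{-1/2}+\OO(b^{-7/8})>0 .
\]
The proof is complete. \hfill$\Box$

\section{Prospective}

Two questions are not settled here. First, for a non-circular obstacle we do not know
whether $b\mapsto\check\lambda^{DN}(b,\nu)$ is increasing on the whole of $(0,+\infty)$. For
the Neumann problem in bounded domains, the corresponding property was proved for the disk
by L\'ena and Sundqvist \cite{LS}, who list the case of other simply connected domains as
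open. Secondly, the remainders in Theorem~\ref{weak} are for fixed $\nu$. We have not
described the transition regimes in which $\nu$ tends to $0$ or to $\pm\half$ as $b\to0$.

\end{document}
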